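\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\bE{\mathbb{E}}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cR{\mathcal{R}}
\def\e{\varepsilon}
\def\dist{{\rm dist}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{A necessary and sufficient condition for the renormalized Stratonovich solution of the wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine all stationary time-independent Gaussian noises on $\bR^d$, $d\le 3$, for which the wave equation with linear multiplicative noise has a renormalized Stratonovich solution. They are exactly those whose covariance belongs to $H^{-2}_{\rm loc}$. Nothing is assumed about the sign, decay or scaling of the covariance, and the spectral measure may be singular. In dimension $d\ge4$ we give a necessary condition and a sufficient condition which differ by a power of a logarithm. The sufficient one covers some noises of critical H\"older regularity. The construction also yields the Anderson Hamiltonian. It uses no chaos expansion and no regularity structure.
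\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this article is the wave equation with a time-independent Gaussian potential:
\begin{equation}
\label{wave}
\begin{cases}
\dfrac{\partial^2 v}{\partial t^2}(t,x)=\Delta v(t,x)+v(t,x)W(x), \qquad t>0,\ x\in\bR^d,\\[2mm]
v(0,\cdot)=f,\quad \dfrac{\partial v}{\partial t}(0,\cdot)=g,
\end{cases}
\end{equation}
where $f,g\in L^2_{\rm loc}(\bR^d)$. Here $W$ is a centered Gaussian random tempered distribution with
\[
\bE[W(\varphi)W(\psi)]=\int_{\bR^d}\cF\varphi(\xi)\overline{\cF\psi(\xi)}\,\mu(d\xi),
\qquad \cF\varphi(\xi)=\int_{\bR^d} e^{-i\xi\cdot x}\varphi(x)dx.
\]
The spectral measure $\mu$ is an {\em arbitrary} symmetric tempered measure, so the covariance $\gamma=\cF\mu$ is in general only a distribution. We write $\jb{\xi}=(1+|\xi|^2)^{1/2}$.

Fix a real Schwartz function $\rho$ with integral $1$. Put $\rho_\e=\e^{-d}\rho(\cdot/\e)$ and $W^\e=\rho_\e*W$. Given a real constant $c_\e$, let $v^\e$ solve
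\begin{equation}
\label{wave-m}
\frac{\partial^2 v^\e}{\partial t^2}=\Delta v^\e+(W^\e-c_\e)v^\e
\end{equation}
with initial data $(f,g)$.

Balan \cite{balan} proved that for $c_\e=0$ and $(f,g)=(1,0)$, $v^\e$ converges to a Stratonovich solution of \eqref{wave} if $d\le2$, $\gamma$ is a non-negative function with some regularity, and $\int\jb{\xi}^{-1}\mu(d\xi)<\infty$. For $d\le 3$ and $\gamma\ge0$, Chen and Hu \cite{CH} obtained a solution under {\em Dalang's condition}
\begin{equation}
\label{D}
\int_{\bR^d}\jb{\xi}^{-2}\mu(d\xi)<\infty. \tag{D}
\end{equation}
They also showed that \eqref{D} is necessary for a square-integrable solution with a Stratonovich expansion. For time-dependent noise, see \cite{CDST,XChen,LChen}.

When \eqref{D} fails, a limit may still exist with diverging $c_\e$. For white noise in dimensions $2$ and $3$, the renormalized operator $\Delta+W$ (the Anderson Hamiltonian) was constructed in \cite{AC,labbe,GUZ}, and the wave equation was solved in \cite{GUZ,Z}. Matsuda and van Zuijlen \cite{MvZ} constructed the operator for noises of H\"older regularity above $-2$, provided that the associated model of regularity structures converges. Ferdinand, Mackowiak and Minguella \cite{FMM} constructed it for Gaussian noises whose covariance obeys subcritical pointwise power bounds. These are sufficient conditions. Regularity alone cannot be the right criterion, since the variance of the renormalized terms may diverge in the subcritical regime \cite{hairer,GH}.

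Our goal is to find the condition on $\mu$ which takes the place of \eqref{D} once renormalization is allowed.

\begin{definition}
\label{def}
{\rm Equation \eqref{wave} is {\bf renormalizable} if there are deterministic constants $(c_\e)$ and a random linear map $(f,g)\mapsto v$ with the following property. Every sequence $\e\downarrow0$ has a subsequence along which, almost surely, $v^\e\to v$ in $C(\bR_+;L^2_{\rm loc})$ for all $f,g\in L^2_{\rm loc}$. We call $v$ a {\bf renormalized Stratonovich solution}.}
\end{definition}

In other words, the solution operators converge in probability for the strong topology. The answer is expressed through the function
\[
\cE(R)=\cE_\mu(R)=\iint_{|\xi-\xi'|\le R}\frac{\mu(d\xi)\,\mu(d\xi')}{\jb{\xi}^2\jb{\xi'}^2},\qquad R\ge1.
\]
Our first main result is the following.

\begin{theorem}
\label{main}
Let $d\le3$. Equation \eqref{wave} is renormalizable if and only if
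\begin{equation}
\label{R}
\cE(1)<\infty. \tag{R}
\end{equation}
Condition \eqref{R} is equivalent to $\gamma\in H^{-2}_{\rm loc}(\bR^d)$.
\end{theorem}

Thus \eqref{D} says that $\cE$ is bounded, and \eqref{R} says that $\cE$ is finite. Since $\cE(R)\le CR^d\cE(1)$, Theorem \ref{main} is a consequence of our second main result, which holds in every dimension.

\begin{theorem}
\label{main2}
Let $d\ge1$.

(a) If \eqref{wave} is renormalizable, then $\cE(R)\le CR^4$ for all $R\ge1$.

(b) Suppose that for some $p>8$,
\begin{equation}
\label{log}
\cE(R)\le CR^4(\log R)^{-p}\quad\mbox{for all }R\ge2.
\end{equation}
Then \eqref{wave} is renormalizable, and $c_\e$ can be chosen so that $v$ does not depend on $\rho$. On every open cube, the Dirichlet operator $\Delta+W^\e-c_\e$ converges in probability, in the norm resolvent sense, to a self-adjoint operator which is bounded above and has compact resolvent. If $(f,g)=(1,0)$, then $v^\e(t,x)$ converges in probability for every $(t,x)$.
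\end{theorem}

For $d\ge4$ we do not close the logarithmic gap between (a) and (b). We also make no claim about the moments of $v$. Examples are given in Section \ref{sec-ex}.

\medskip

We now describe the method. Let $h$ be the exact solution of $h-\Delta h-|\nabla h|^2=V$, where $V$ is a rescaled smooth periodic noise. All the counterterms sit in the additive constant of $h$. They disappear when $F=e^{2h}$ is normalized to have spatial average $1$, and then $\bE F=1$ by stationarity. Only the fluctuations of $F$ remain to be controlled. The derivative of $h$ in the direction of an independent copy $V'$ of the noise solves a divergence-form equation with source $FV'$. We therefore measure $F$ in a norm which records how well it multiplies $V'$. In this norm the derivative of $F$ is controlled by $F$ itself, and the estimate closes.

The exponential transform comes from \cite{HL,GUZ,MvZ}, where $h$ is a finite perturbative sum. Controlling fluctuations by a Poincar\'e inequality and means by stationarity is the strategy of \cite{GO} in homogenization, and of \cite{LOTT,HS} for the individual terms of a perturbative expansion. Here it is applied to the exact solution, in the vector-valued form due to Maurey and Pisier \cite{pisier}. As in \cite{Z}, finite speed of propagation gives the solution on all of $\bR^d$.

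For part (a), divergence of one term of an expansion would not suffice. We show instead that a small change in the law of the noise produces a large change in the principal eigenvalue.

Section \ref{sec-moll} collects facts about equation \eqref{wave-m}, and Section \ref{sec-per} treats periodic noise. Parts (b) and (a) of Theorem \ref{main2} are proved in Sections \ref{sec-suff} and \ref{sec-nec}. Section \ref{sec-ex} contains examples and the comparison with \cite{balan}. A periodic extension lemma and some standard Gaussian inequalities are placed in the appendices.

\section{Equation with mollified noise}
\label{sec-moll}

This section reduces \eqref{wave-m} to operators on cubes and fixes the notation.

\subsection{Spectral representation}

Let $O$ be an open cube, $V$ a smooth function, and $H=\Delta+V$ the Dirichlet operator on $L^2(O)$. We denote its largest eigenvalue by $\lambda_O(V)$ and put
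\[
\cR_O(V)=\big(\lambda_O(V)+1-H\big)^{-1}.
\]
This is a positive compact operator of norm $1$. It does not change when a constant is added to $V$.

By finite speed of propagation, the solution of $\partial_t^2v=\Delta v+Vv$ with data $(f,g)$ satisfies
\begin{equation}
\label{cosh}
v(t)=\cosh(t\sqrt H)(1_Of)+\frac{\sinh(t\sqrt H)}{\sqrt H}(1_Og)
\end{equation}
at points whose distance from $O^c$ exceeds $t$. If the supports of $f$ and $g$ are at distance more than $t$ from $O^c$, then \eqref{cosh} holds everywhere. Both functions of $H$ in \eqref{cosh} are entire, and are bounded on every half-line $(-\infty,M]$.

For smooth $h$ and $u\in H^1_0(O)$, integration by parts gives
\begin{equation}
\label{transform}
\int_O\big(|\nabla(e^hu)|^2-Ve^{2h}u^2\big)=\int_Oe^{2h}\Big(|\nabla u|^2-(V+\Delta h+|\nabla h|^2)u^2\Big).
\end{equation}

\subsection{A distance modulo constants}

Let $O_1=(-1,1)^d$ and fix another open cube $O$. For smooth random potentials $V,V'$, put
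\[
\dist(V,V')=\inf_{a\in\bR}\bE\Big[1\wedge\sum_{I\in\{O_1,O\}}\Big(|\lambda_I(V)-\lambda_I(V')-a|+\|\cR_I(V)-\cR_I(V')\|\Big)\Big].
\]
This satisfies the triangle inequality and depends only on the joint law of $(V,V')$ on $O\cup O_1$. It is at most $6\,\bE[1\wedge\sup_{O\cup O_1}|V-V'|]$.

To show that a limiting resolvent is injective, we fix $\phi\in C_c^\infty(O)$. For $M>0$ and a bounded operator $\cR\ge0$ on $L^2(O)$, define
\[
\Theta_M(\cR)=\sup_{\|u\|\le1}\Big(\langle u,\phi\rangle-M\langle u,\cR u\rangle^{1/2}\Big).
\]
If $P_{\ker\cR}$ is the orthogonal projection on the kernel of $\cR$, then
\begin{equation}
\label{theta}
\|P_{\ker\cR}\phi\|\le\Theta_M(\cR),\qquad|\Theta_M(\cR)-\Theta_M(\cR')|\le M\|\cR-\cR'\|^{1/2}.
\end{equation}
By the Cauchy--Schwarz inequality, $\Theta_M(\cR)\le\|\phi-\psi\|$ whenever $\cR$ is injective and $\|\cR^{-1/2}\psi\|\le M$.

\subsection{The size of a spectral measure}

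Let $b_\mu(d\xi)=\jb{\xi}^{-2}\mu(d\xi)$ and
\[
e_R(\mu)=\Big(\sum_{k\in\bZ^d}b_\mu\big(Rk+[0,R)^d\big)^2\Big)^{1/2}.
\]
Comparing neighbouring cubes shows that $e_R(\mu)^2\asymp\cE_\mu(R)$, with constants depending only on $d$. The same holds for any translated grid whose side is comparable to $R$. The Cauchy--Schwarz inequality gives $e_R\le CR^{d/2}e_1$, that is, $\cE(R)\le CR^d\cE(1)$.

For $\varphi\in C_c^\infty$, the squared $H^{-2}$ norm of $\gamma\varphi$ is a multiple of $\int\jb{\xi}^{-4}|\mu*\cF\varphi|^2d\xi$. By Young's inequality on $\bZ^d$, this is at most $C_\varphi e_1(\mu)^2$. If $\cF\varphi>0$, it is at least $c_\varphi e_1(\mu)^2$. This proves the last assertion of Theorem \ref{main}.

In Sections \ref{sec-per} and \ref{sec-suff} we fix $\beta$ with $2<\beta<p/4$, and put
\[
\|\nu\|=\sup_{R\ge1}R^{-2}(1+\log_2R)^{2\beta}e_R(\nu).
\]
If $\nu$ satisfies \eqref{log}, then $\|\nu\|<\infty$. If in addition the functions $a_k\ge0$ are uniformly bounded and tend to $0$ pointwise, then
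\begin{equation}
\label{tail}
\|a_k\nu\|\to0.
\end{equation}
Indeed, large $R$ are handled by $4\beta<p$, and bounded $R$ by dominated convergence in $\cE_{a_k\nu}(1)$.

\section{Periodic noise}
\label{sec-per}

This section contains the main estimate. We fix an integer $n\ge1$ and a period $\ell\le2^{9n}$, and set
\[
\omega(r)=\big(n+\log_2(1/r)\big)^{-\beta}\quad(0<r\le1),\qquad\eta=n^{3/2-\beta}.
\]
Note that
\begin{equation}
\label{slow}
\omega(s)\le C(s/r)^{1/4}\omega(r)\quad(r\le s\le1),\qquad\sum_{i\ge j}\omega(2^{-i})\le C(n+j)^{1-\beta}.
\end{equation}
No constant below depends on $n$, $\ell$ or the dimension $J$ of the underlying Gaussian vector.

\subsection{A norm for Gaussian fields}

By a {\em field} we mean a linear map $A$ from $\bR^J$ into the smooth $\ell$-periodic functions on $\bR^d$, scalar or vector valued. For a ball $B$, we view $1_BA$ as an operator into $L^2(B)$. We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm of an operator, and $\|T\|_4=\|TT^*\|_2^{1/2}=\|T^*T\|_2^{1/2}$ for its Schatten $4$-norm. If $\zeta$ is a standard Gaussian vector and $\Gamma_A(x,y)$ is the covariance kernel of $A\zeta$, then
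\begin{equation}
\label{holder}
\|\Gamma_A\|_{L^2(B\times B')}\le\|1_BA\|_4\|1_{B'}A\|_4,
\end{equation}
with equality when $B=B'$. Define
\[
\tn{A}=\sup_{z\in\bR^d,\ 0<r\le1}\frac{\|1_{B(z,r)}A\|_4}{r^{d/2-1}\omega(r)}.
\]
This is finite, and $\tn{uA}\le\|u\|_\infty\tn{A}$ for a periodic function $u$. For $s\ge1$, a covering gives $\|1_{B(z,s)}A\|_4\le Cs^d\omega(1)\tn{A}$.

Let $Du=(u,\nabla u)$ and $D^*(u_0,u')=u_0-{\rm div}\,u'$, so that $D^*D=1-\Delta$. Put $G=(1-\Delta)^{-1}$ and $\Pi=DGD^*$. The convolution kernel of $DG$ is bounded by $C|x|^{1-d}e^{-|x|/2}$. The operator $\Pi$ is an orthogonal projection on $L^2(\bR^d;\bR^{1+d})$, and away from the origin its kernel is bounded by $C|x|^{-d}e^{-|x|/2}$.

\begin{lemma}
\label{CZ}
There is $C_0\ge1$ such that $\tn{\Pi A}\le C_0\tn{A}$.
\end{lemma}

\begin{proof}
Let $\tn{A}=1$ and $B=B(z,r)$. The part of $A$ in $B(z,2r)$ contributes at most $Cr^{d/2-1}\omega(r)$ to $\|1_B\Pi A\|_4$. For $s=2^kr$ with $k\ge1$, the norm of $\Pi$ from $L^2(B(z,2s)\setminus B(z,s))$ to $L^2(B)$ is at most $C(r/s)^{d/2}e^{-s/4}$. These annuli contribute at most
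\[
Cr^{d/2}\Big(\sum_{s\le1}s^{-1}\omega(s)+\omega(1)\Big)\le Cr^{d/2-1}\omega(r),
\]
by \eqref{slow}.
\end{proof}

The next lemma explains the role of $\cE$.

\begin{lemma}
\label{noise}
Let $\iota$ be a scalar field such that $\iota\zeta$ is stationary with spectral measure $\nu$. Then $\|1_{B(z,r)}DG\iota\|_4^4\le Cr^{2d}\cE_\nu(1/r)$ for $r\le1$.
\end{lemma}

\begin{proof}
The covariance matrix of $DG\iota\zeta$ is $\Gamma(x)=\int e^{i\xi\cdot x}m(\xi)\nu(d\xi)$, where the matrix $m(\xi)$ has Hilbert--Schmidt norm $\jb{\xi}^{-2}$. Take a Schwartz function $\varphi\ge1_{B(0,2)}$ with $\cF\varphi$ supported in the unit ball. By \eqref{holder}, the left-hand side is at most
\[
Cr^d\int\varphi(x/r)|\Gamma(x)|^2dx\le Cr^{2d}\iint\big|\cF\varphi\big(r(\xi-\xi')\big)\big|\,b_\nu(d\xi)b_\nu(d\xi').\qedhere
\]
\end{proof}

The key point is that multiplication by an independent Gaussian function with one more derivative is a small operation on fields of the form $D^*A$.

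\begin{lemma}
\label{product}
Let $w$ be a scalar field with $\tn{Dw}\le1$, let $\zeta'$ be a standard Gaussian vector, and let $U=w\zeta'$. For every $\bR^{1+d}$-valued field $A$,
\[
\bE\|U\|_\infty\le C\eta\quad\mbox{and}\quad\bE\tn{DG(U\,D^*A)}\le C\eta\tn{A}.
\]
\end{lemma}

\begin{proof}
{\em Step 1. The supremum.} For a unit vector $e\in\bR^J$, the function $u=we$ satisfies $\|Du\|_{L^2(B(z,r))}\le r^{d/2-1}\omega(r)$. By the Poincar\'e inequality, its mean oscillation on $B(z,r)$ is at most $C\omega(r)$. Summing over dyadic radii and using \eqref{slow}, we get
\[
|u(x)|\le Cn^{1-\beta},\qquad|u(x)-u(y)|\le C(n+j)^{1-\beta}\quad\mbox{if }|x-y|\le2^{-j}.
\]
Taking the supremum over $e$ gives the same bounds for the standard deviations of $U(x)$ and $U(x)-U(y)$. We chain along nets of the torus with mesh $2^{-j}$, where $j=2^kn$ and $k\ge0$. The $k$-th net has at most $2^{C2^kn}$ points. By \eqref{max},
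\begin{equation}
\label{chain}
\bE\|U\|_\infty\le C\sum_{k\ge0}(2^kn)^{1/2}(2^kn)^{1-\beta}\le C\eta.
\end{equation}

{\em Step 2. One ball and one scale.} Write $A=(A_0,A')$. Then
\[
DG(U\,D^*A)=\Pi(UA)+DG(\nabla U\cdot A').
\]
The first term is bounded by Lemma \ref{CZ} and Step 1. In the second we work component by component. So let $M=\partial_iw$ and $A$ be scalar fields of norm at most $1$, and let $k$ be a component of the kernel of $DG$. Write $k=\sum_{s\in2^\bZ}k_s$, where $k_s$ is supported in $B(0,s)$ and $\|k_s\|_\infty\le Cs^{1-d}e^{-s/4}$.

Fix $s$ and $B=B(z,r)$. Put $B'=B(z,r+s)$ and
\[
\alpha=\|k_s\|_\infty\sup_x\|1_{B(x,s)}M\|_4.
\]
If $(e_l)$ is the standard basis of $\bR^J$, the operator to be estimated is
\[
T=1_B\,k_s*\big((M\zeta')A\big)=\sum_l\zeta_l'T_l,\qquad T_l=1_B\,k_s*\big((Me_l)A\big).
\]
Wick's formula and the inequality $|{\rm Tr}(T_l^*T_mT_l^*T_m)|\le\|T_l^*T_m\|_2^2$ give
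\begin{equation}
\label{khin}
\bE\|T\|_4^4\le\Big\|\sum_lT_l^*T_l\Big\|_2^2+2\Big\|\sum_lT_lT_l^*\Big\|_2^2.
\end{equation}
(This is the simplest case of the non-commutative Khintchine inequality \cite{LP}.)

For the first sum, take $e\in\bR^J$. Since the operator norm is at most $\|\cdot\|_4$,
\begin{align*}
\sum_l\|T_le\|^2=\int_B\big|M^*\big(k_s(x-\cdot)Ae\big)\big|^2dx&\le\alpha^2\int_B\|Ae\|^2_{L^2(B(x,s))}dx\\
&\le C\alpha^2(r\wedge s)^d\|Ae\|^2_{L^2(B')}.
\end{align*}
The Hilbert--Schmidt norm is monotone on positive operators. Hence
\begin{equation}
\label{row}
\Big\|\sum_lT_l^*T_l\Big\|_2\le C\alpha^2(r\wedge s)^d\|1_{B'}A\|_4^2.
\end{equation}
The second sum in \eqref{khin} has the kernel
\[
\iint k_s(x-y)k_s(x'-y')\Gamma_M(y,y')\Gamma_A(y,y')\,dydy',\qquad x,x'\in B.
\]
By the Cauchy--Schwarz inequality and \eqref{holder}, its modulus is at most $\alpha^2\|\Gamma_A\|_{L^2(B(x,s)\times B(x',s))}$. Squaring and integrating over $B\times B$, we see that the second sum also obeys the bound \eqref{row}. Therefore
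\[
\bE\|T\|_4\le C\alpha(r\wedge s)^{d/2}\|1_{B'}A\|_4\le C\begin{cases}r^{d/2-1}\omega(r)\,\omega(s),&s\le r,\\ r^{d/2}s^{-1}\omega(s)^2,&r<s\le1,\\ r^{d/2}\omega(1)^2e^{-s/8},&s>1.\end{cases}
\]

{\em Step 3. All balls.} Let $r=2^{-j}$. Summing over $s$ with the help of \eqref{slow}, we obtain
\[
\bE\,\frac{\|1_B\,k*((M\zeta')A)\|_4}{r^{d/2-1}\omega(r)}\le C(n+j)^{1-\beta}.
\]
The quantity under the expectation is a seminorm of $\zeta'$. Up to a constant factor, the supremum defining $\tn{\cdot}$ can be restricted to the radii $2^{-j}$ and, by periodicity, to $2^{C(n+j)}$ centers for each $j$. We group the indices with $2^kn\le n+j<2^{k+1}n$ and apply \eqref{max} to each group. This gives the series \eqref{chain} again.
\end{proof}

\subsection{The equation for the exponent}

For a smooth $\ell$-periodic function $V$, the equation
\begin{equation}
\label{HJ}
h-\Delta h-|\nabla h|^2=V
\end{equation}
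has a unique smooth periodic solution, which depends smoothly on $V$. This follows from the continuity method. Indeed, the maximum principle gives uniqueness, the invertibility of the linearization $1-\Delta-2\nabla h\cdot\nabla$, and the a priori bounds $\|h\|_\infty\le\|V\|_\infty$ and $\|\partial_ih\|_\infty\le\|\partial_iV\|_\infty$.

We write ${\rm av}$ for the average over a period, and define
\[
m=\tfrac12\log{\rm av}(e^{2h}),\qquad F=e^{2(h-m)}.
\]

\begin{proposition}
\label{riccati}
Let $V_i=\iota_i\zeta$, $i=1,2$, be jointly stationary. Suppose that $\tn{DG\iota_i}\le K$ and $\tn{DG(\iota_1-\iota_2)}\le\tau$, where $\tau>0$. Let $m_i,F_i$ correspond to $V_i$. If $n\ge n_0$, then
\begin{equation}
\label{small}
\bE[1\wedge\|F_i-1\|_\infty]\le C\eta,\qquad P\big(\|F_i-1\|_\infty>\tfrac12\big)\le Ce^{-c/\eta^2},
\end{equation}
and there is $a\in\bR$ such that
\begin{equation}
\label{close}
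\bE\big[1\wedge\big(\|F_1-F_2\|_\infty+|m_1-m_2-a|\big)\big]\le C\big(\tau+e^{-c/\eta^2}\big).
\end{equation}
The positive constants $n_0,c,C$ depend only on $d,\beta,K$.
\end{proposition}

\begin{proof}
For continuous periodic functions $u$, define
\[
\|u\|_*=\|u\|_\infty+\tn{DG(u\iota_1)}+\tn{DG(u\iota_2)}+\tau^{-1}\tn{DG(u(\iota_1-\iota_2))}.
\]
This norm is equivalent to the supremum norm, with constants that play no role. It is translation invariant, because it depends on $\iota_1$, $\iota_2$ and $\iota_1-\iota_2$ only through their covariances. Also, $\|1\|_*\le2K+2$.

Since $u\iota=D^*DG(u\iota)$ for every scalar field $\iota$, Lemma \ref{product} gives, for smooth $u$,
\begin{equation}
\label{mult}
\bE'\|u\cdot w\zeta'\|_*\le C\eta\,\tn{Dw}\,\|u\|_*.
\end{equation}
Here $\zeta'$ is an independent copy of $\zeta$, and $\bE'$ is the expectation in $\zeta'$. A dot will denote the derivative at $\zeta$ in the direction $\zeta'$. Put
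\[
N=\max_i\|F_i-1\|_*,\qquad Y=\|F_1-F_2\|_*,\qquad\kappa=1/(2C_0).
\]

{\em Step 1. The derivatives.} For fixed $\zeta$ we have $\dot h_i=w_i\zeta'$ for a field $w_i$. Differentiating \eqref{HJ} and multiplying by $F_i$ gives $D^*(F_iDw_i)=F_i\iota_i$, and so
\[
Dw_i=DG(F_i\iota_i)-\Pi\big((F_i-1)Dw_i\big).
\]
On $\{N\le\kappa\}$ the last term can be absorbed by Lemma \ref{CZ}, and we get $\tn{Dw_i}\le C$. Subtracting the two equations, we find
\begin{align*}
D(w_1-w_2)={}&DG\big(F_1(\iota_1-\iota_2)\big)+DG\big((F_1-F_2)\iota_2\big)\\
&-\Pi\big((F_1-F_2)Dw_2\big)-\Pi\big((F_1-1)D(w_1-w_2)\big).
\end{align*}
Hence $\tn{D(w_1-w_2)}\le C(\tau+Y)$ on the same set. Now $\dot m_i={\rm av}(F_i\dot h_i)$ and $\dot F_i=2F_i(\dot h_i-\dot m_i)$. By \eqref{mult}, on $\{N\le\kappa\}$,
\begin{equation}
\label{deriv}
\bE'\|\dot F_i\|_*\le C\eta,\qquad\bE'\big(\|\dot F_1-\dot F_2\|_*+|\dot m_1-\dot m_2|\big)\le C\eta(\tau+Y).
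\end{equation}

{\em Step 2. The variable $N$ is small.} The function $N\wedge\kappa$ is locally Lipschitz in $\zeta$. By \eqref{deriv}, its gradient has length at most $C\eta$ almost everywhere. Therefore, by \eqref{conc},
\begin{equation}
\label{concN}
P\big(|N\wedge\kappa-\bE(N\wedge\kappa)|>\kappa/8\big)\le2e^{-c/\eta^2}.
\end{equation}

Let $\chi=\chi_0(N)$, where $\chi_0$ equals $1$ on $[0,\kappa/2]$, vanishes on $[\kappa,\infty)$, and is linear in between. The pair $(F_1,F_2)$ is stationary, and $N$ is unchanged by translations. So $\bE[\chi(F_i-1)]$ is a constant function. Its average is zero, and thus
\begin{equation}
\label{mean}
\bE[\chi(F_i-1)]=0.
\end{equation}
Inequality \eqref{pisier} and \eqref{deriv} now give $\bE[\chi\|F_i-1\|_*]\le C\eta$. In particular,
\[
P(\kappa/8\le N\le\kappa/2)\le C\eta.
\]
For large $n$, this and \eqref{concN} show that $\bE(N\wedge\kappa)\ne\kappa/4$.

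The same argument, with the same norm and constants, applies to the potentials $\theta V_i$ for each $\theta\in[0,1]$. The expectation of $N\wedge\kappa$ is continuous in $\theta$ and vanishes at $\theta=0$. It therefore stays below $\kappa/4$. By \eqref{concN},
\[
P(N\ge\kappa/2)\le2e^{-c/\eta^2}.
\]
Both bounds in \eqref{small} follow.

{\em Step 3. The difference.} By \eqref{mean}, $\chi(F_1-F_2)$ has mean zero. The derivative of $\chi$ vanishes outside $\{\kappa/2\le N\le\kappa\}$. So \eqref{pisier} and \eqref{deriv} give
\[
\bE[\chi Y]\le C\eta\big(\tau+\bE[\chi Y]+P(N\ge\kappa/2)\big).
\]
Since $\chi Y$ is bounded, for large $n$ we obtain $\bE[\chi Y]\le C(\tau+e^{-c/\eta^2})$.

Finally, let $T(x)=(-1)\vee(x\wedge1)$. By the intermediate value theorem, there is $a$ such that $\chi T(m_1-m_2-a)$ has mean zero. Applying \eqref{pisier} and \eqref{deriv} to this variable, we bound its first absolute moment by $C(\tau+e^{-c/\eta^2})$. This proves \eqref{close}.
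\end{proof}

\subsection{Stability of the operator}

\begin{proposition}
\label{stable}
Let $U_1,U_2$ be smooth, centered, jointly Gaussian and jointly stationary $L$-periodic random functions. Suppose that their spectral measures have norm at most $K$, and that the spectral measure of $U_1-U_2$ has norm at most $\tau^2$. If $n\ge n_0$ and $L\le2^{8n}$, then
\begin{align}
\label{dist}
\dist(U_1,U_2)&\le C(4^n\tau+2^{-6n}),\\
\label{inj}
\bE\big[1\wedge\Theta_{C2^n}(\cR_O(U_1))\big]&\le Cn^{3/2-\beta}.
\end{align}
The constants depend only on $d,\beta,K,O$ and, in \eqref{inj}, on $\phi$.
\end{proposition}

\begin{proof}
{\em Step 1. Rescaling.} Truncating the Fourier series decreases the spectral measures, and the truncations converge uniformly. So we may assume that $U_1,U_2$ are trigonometric polynomials. Put $\Lambda=4^n$ and $V_i(x)=\Lambda^{-1}U_i(2^{-n}x)$. Then $V_i=\iota_i\zeta$ for fields $\iota_i$ with period $2^nL\le2^{9n}$.

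If $\nu$ is a spectral measure before this rescaling and $\nu'$ is the one after it, then
\[
\cE_{\nu'}(R)\le2^{-4n}\cE_\nu(2^nR)\le CR^4\omega(1/R)^4\|\nu\|^2.
\]
By Lemma \ref{noise}, Proposition \ref{riccati} applies with $C\sqrt K$ and $C\tau$ in place of $K$ and $\tau$. Since $\beta>2$,
\begin{equation}
\label{superpoly}
e^{-c/\eta^2}=\exp(-cn^{2\beta-3})\le C2^{-8n}.
\end{equation}

{\em Step 2. Comparison of the forms.} We return to the original scale and write $F_i$ for $F_i(2^n\cdot)$. We work on the event where $\|F_i-1\|_\infty\le1/2$ for $i=1,2$, and put $\delta=\|F_1-F_2\|_\infty$. Let $H_i=\Delta+U_i-\Lambda m_i$ on $O$ or on $O_1$, and let $\lambda_i$ be its largest eigenvalue. By \eqref{transform} and \eqref{HJ}, the form of $\Lambda-H_i$ at $\sqrt{F_i}\,u$ equals
\[
q_i(u)=\int F_i\Big(|\nabla u|^2+\Lambda\big(1-\tfrac12\log F_i\big)u^2\Big).
\]
Both $q_1/q_2$ and $F_1/F_2$ lie in $[e^{-C\delta},e^{C\delta}]$. The variational principle gives
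\begin{equation}
\label{eig}
|\lambda_i|\le C\Lambda,\qquad|\lambda_1-\lambda_2|\le C\Lambda\delta.
\end{equation}

Let $A_i\ge c\Lambda$ be the operator of the form $q_i$ in unweighted $L^2$. Inversion reverses the order of positive operators, so $\|A_1^{-1}-A_2^{-1}\|\le C\delta/\Lambda$. Write $r_i(z)=(z-H_i)^{-1}$. Since $r_i(\Lambda)=\sqrt{F_i}A_i^{-1}\sqrt{F_i}$, we get $\|r_1(\Lambda)-r_2(\Lambda)\|\le C\delta/\Lambda$. We now use the identity
\[
r_1(z)-r_2(z)=\big(1+(\Lambda-z)r_1(z)\big)\big(r_1(\Lambda)-r_2(\Lambda)\big)\big(1+(\Lambda-z)r_2(z)\big)
\]
at $z=\lambda_1+1$. If $|\lambda_1-\lambda_2|\le1/2$, then together with \eqref{eig} it yields
\[
\|r_1(\lambda_1+1)-r_2(\lambda_2+1)\|\le C\Lambda\delta.
\]
Otherwise $\Lambda\delta\ge c$ and this bound is trivial. The largest eigenvalue of $\Delta+U_i$ is $\lambda_i+\Lambda m_i$. So \eqref{dist} follows from \eqref{small}, \eqref{close} and \eqref{superpoly}, with the constant $\Lambda a$.

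{\em Step 3.} Let $\psi=\sqrt{F_1}\,\phi$. On the same event, $\|\psi-\phi\|\le C\|F_1-1\|_\infty$ and
\[
\|\cR_O(U_1)^{-1/2}\psi\|^2=q_1(\phi)+(\lambda_1+1-\Lambda)\|\psi\|^2\le C\Lambda.
\]
Hence \eqref{inj} follows from \eqref{small}.
\end{proof}

\section{Proof of Theorem \ref{main2}(b)}
\label{sec-suff}

Throughout this section we assume \eqref{log}. Let $O'$ be an open ball containing the closed $1$-neighbourhood of $O\cup O_1$. The noise $W$ need not agree in law on $O'$ with a periodic stationary noise. By Lemma \ref{embed}, $W+L^{-1}Z$ does, with period $L$, for a suitable independent noise $Z$. We remove $Z$ in small steps.

Let $L_n=2^{8n}$ and $t_j=(L_j^{-2}-L_{j+1}^{-2})^{1/2}$. Let $(Z_j)$ be independent copies of $Z$, independent of $W$, and put
\[
W_n=W+\sum_{j\ge n}t_jZ_j.
\]
Then $W_n$ has the law of $W+L_n^{-1}Z$.

Let $\theta_0\in C_c^\infty(B(0,1))$ be equal to $1$ near the origin. Since $(1-\theta_0)\rho_\e\to0$ in the Schwartz space, replacing $\rho_\e$ by $\theta_0\rho_\e$ changes $W^\e$ by a function that tends to $0$ locally uniformly, almost surely. We make this replacement in the estimates below. The mollified noise on $O\cup O_1$ then depends only on the noise in $O'$. The Fourier transforms of the new mollifiers are uniformly bounded and tend to $1$ pointwise.

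\subsection{Convergence as $n\to\infty$}

We have $W_{n-1}=W_n+t_{n-1}Z_{n-1}$, where the two summands are independent and $t_{n-1}\le C2^{-8n}$. For large $n$, Lemma \ref{embed} allows us to replace both summands on $O'$ by independent $L_n$-periodic noises. After mollification, \eqref{dist} applies with $\tau=C2^{-8n}$ and gives
\[
\dist(W_{n-1}^\e,W_n^\e)\le C2^{-6n},
\]
uniformly in $\e$. For fixed $\e$, $W_n^\e\to W^\e$ locally uniformly in probability. Summing the last bound, we obtain
\begin{equation}
\label{unif}
\sup_\e\,\dist(W_n^\e,W^\e)\le C2^{-6n}.
\end{equation}

\subsection{Convergence as $\e\downarrow0$}

Fix a large $n$. On $O\cup O_1$, the pair $(W_n^\e,W_n^{\e'})$ has the law of two mollifications of one $L_n$-periodic noise whose spectral measure satisfies \eqref{log}. By \eqref{tail}, the corresponding $\tau$ tends to $0$ as $\e,\e'\downarrow0$. We apply \eqref{dist} with an arbitrary index $n'\ge n$, let $\e,\e'\downarrow0$, and then let $n'\to\infty$. This shows that $\dist(W_n^\e,W_n^{\e'})\to0$. By \eqref{unif},
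\begin{equation}
\label{cauchy}
\dist(W^\e,W^{\e'})\to0\quad\mbox{as }\e,\e'\downarrow0.
\end{equation}
The argument also applies when $W^\e$ and $W^{\e'}$ are built from different functions $\rho$.

It follows that $\cR_O(W^\e)$ converges in probability, in operator norm, to a compact operator $\cR_O\ge0$. Likewise $\lambda_O(W^\e)-\lambda_{O_1}(W^\e)$ converges in probability. We define $c_\e$ by
\begin{equation}
\label{counter}
\bE\arctan\big(\lambda_{O_1}(W^\e)-c_\e\big)=0.
\end{equation}
The quotient of $L^0(\Omega)$ by the constants is complete. So \eqref{cauchy} provides constants $a_\e$ such that $\lambda_{O_1}(W^\e)-a_\e$ converges in probability to some $Y$. The function $a\mapsto\bE\arctan(Y-a)$ is continuous and strictly decreasing, and $c_\e-a_\e$ converges to its zero. Hence $\lambda_O(W^\e)-c_\e$ converges in probability to a limit $\lambda_O$, for every $O$. Neither $\lambda_O$ nor $\cR_O$ depends on $\rho$.

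It remains to show that $\cR_O$ is injective. By \eqref{inj} for $W_n^\e$, together with \eqref{theta} and \eqref{unif},
\[
\bE\big[1\wedge\Theta_{C2^n}(\cR_O(W^\e))\big]\le Cn^{3/2-\beta}+C2^n2^{-3n}.
\]
Letting $\e\downarrow0$ and then $n\to\infty$, we find that $P_{\ker\cR_O}\phi=0$ almost surely. Taking $\phi$ in a countable dense subset of $L^2(O)$ gives injectivity. Thus
\[
H_O=\lambda_O+1-\cR_O^{-1}
\]
is a densely defined self-adjoint operator, bounded above, with compact resolvent. It is the norm resolvent limit in probability of $H_O^\e=\Delta+W^\e-c_\e$.

\subsection{Final step: the wave equation}

Given a sequence $\e\downarrow0$, choose a subsequence along which the above limits hold almost surely for all cubes $O=(-k,k)^d$, $k\ge1$. Fix such a cube and an outcome. The operators $H_O^\e$ and $H_O$ are bounded above by a common number $M$.

The map which sends $t\in[0,T]$ to the function $\cosh(t\sqrt\lambda)/(M+1-\lambda)$ is continuous with values in $C_0((-\infty,M])$. Therefore
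\[
\cosh\big(t\sqrt{H_O^\e}\big)(M+1-H_O^\e)^{-1}\to\cosh\big(t\sqrt{H_O}\big)(M+1-H_O)^{-1}
\]
in norm, uniformly in $t\le T$. The operators $\cosh(t\sqrt{H^\e_O})$ are uniformly bounded, the resolvents converge, and the limiting resolvent has dense range. So $\cosh(t\sqrt{H^\e_O})\to\cosh(t\sqrt{H_O})$ strongly, uniformly in $t\le T$. Integrating in $t$ gives the same for the second operator in \eqref{cosh}. Since $k$ is arbitrary, $v^\e$ converges in $C(\bR_+;L^2_{\rm loc})$ for all data. The limit is given by \eqref{cosh} with $H=H_O$, so it does not depend on the subsequence or on $\rho$.

If $(f,g)=(1,0)$, the smooth functions $v^\e(t,\cdot)$ and $v^{\e'}(t,\cdot)$ are jointly stationary. For every $x$,
\[
\bE\big[1\wedge|v^\e(t,x)-v^{\e'}(t,x)|\big]=2^{-d}\,\bE\int_{O_1}1\wedge|v^\e(t,y)-v^{\e'}(t,y)|\,dy\to0.
\]
This completes the proof of part (b). \qed

\section{Proof of Theorem \ref{main2}(a)}
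\label{sec-nec}

We first show that a large value of $\cE$ forces large fluctuations of the principal eigenvalue. We then show that convergence of the waves rules them out at every scale.

\subsection{Raising the principal eigenvalue}

Partition $\bR$ into intervals of length $1/d$ centered at the points of $d^{-1}\bZ$, assigning the endpoints symmetrically. Taking products gives a partition $\mathcal Q$ of $\bR^d$ which is invariant under $Q\mapsto-Q$. Put $\xi_Q=\sup_{\xi\in Q}|\xi|$.

\begin{lemma}
\label{raise}
There is $c>0$ with the following property. Let $V$ be a smooth centered stationary Gaussian function with spectral measure $\nu$, and let $K\ge1$ satisfy
\[
\sum_{Q\in\mathcal Q}\Big(\frac{\nu(Q)}{K+\xi_Q^2}\Big)^2>4K^2.
\]
Then $P\big(\lambda_{O_1}(V)\ge y+cK\big)\ge c\,P\big(\lambda_{O_1}(V)\ge y\big)^2$ for all $y\in\bR$.
\end{lemma}

\begin{proof}
{\em Step 1. A change of law.} Let $b_Q=\nu(Q)/(K+\xi_Q^2)$. Choose a finite symmetric family $S$ of cubes of positive mass with $\sum_Sb_Q^2\ge4K^2$, and put $a_Q=Kb_Q/\sum_Sb_{Q'}^2$. Then
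\[
\sum_Sa_Qb_Q=K,\qquad\sum_Sa_Q^2\le\frac14.
\]
Use the spectral representation $V(x)=\int e^{i\xi\cdot x}\widehat V(d\xi)$ to define
\[
\zeta_Q=\nu(Q)^{-1/2}\widehat V(Q),\qquad f_Q(x)=\nu(Q)^{-1/2}\int_Qe^{i\xi\cdot x}\nu(d\xi).
\]
The $\zeta_Q$ are orthonormal and $\zeta_{-Q}=\overline{\zeta_Q}$. So they amount to $|S|$ independent real Gaussian coordinates, and $V-\sum_S\zeta_Qf_Q$ is independent of them. Let $(\zeta_Q')$ be a copy of $(\zeta_Q)$ which is independent of $V$, and define the real functions
\[
Z=\sum_S\sqrt{a_Q}\,\zeta'_Qf_Q,\qquad X=\sum_S\frac{\sqrt{a_Q}}{K+\xi_Q^2}\,\zeta_Q'f_Q.
\]
Passing from $V$ to $V+Z$ multiplies the variance of $\zeta_Q$ by $1+a_Q$. The density of the new law with respect to the old one has second moment $\prod_S(1-a_Q^2)^{-1/2}\le2$. Hence, for every measurable set $A$,
\begin{equation}
\label{density}
P(V+Z\in A)^2\le2P(V\in A).
\end{equation}

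{\em Step 2. A trial function.} For $x\in O_1$ and $\xi\in Q$, the phase $\xi\cdot x$ is within $1/2$ of its value at the center of $Q$. So $|f_Q(x)|^2\ge\frac34\nu(Q)$. We also have $|f_Q|^2\le\nu(Q)$ and $|\nabla f_Q|^2\le\xi_Q^2\nu(Q)$. Therefore, on $O_1$,
\[
\bE[ZX]\ge\tfrac34K,\qquad\bE|\nabla X|^2\le K,\qquad\bE X^2\le1.
\]
Condition on $V$, and let $\varphi$ be the normalized principal eigenfunction of $\Delta+V$ on $O_1$. We use the trial function $\varphi(1+X)$, and test the eigenvalue equation against $\varphi(1+X)^2$. This gives
\[
\lambda_{O_1}(V+Z)-\lambda_{O_1}(V)\ge\frac{Y_0+Y_1}{\int\varphi^2(1+X)^2},
\]
where
\[
Y_0=\int\varphi^2\big(2ZX-|\nabla X|^2\big),\qquad Y_1=\int\varphi^2Z(1+X^2).
\]
The variable $Y_0$ is quadratic in $\zeta'$ and has mean at least $K/2$. By \eqref{quad} and Markov's inequality, the event
\[
\Big\{Y_0\ge K/2,\ \int\varphi^2X^2\le2/c_0\Big\}
\]
has conditional probability at least $c_0/2$. This event is invariant under $\zeta'\mapsto-\zeta'$, while $Y_1$ is odd. So with conditional probability at least $c_0/4$, the event occurs and $Y_1\ge0$. In that case the eigenvalue increases by at least $K/(4+8/c_0)$. We conclude by \eqref{density}.
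\end{proof}

\subsection{From the waves to the spectral measure}

Assume that \eqref{wave} is renormalizable. Fix a sequence $\e_k\downarrow0$ along which the solutions converge almost surely for all data. Let $V_k=W^{\e_k}-c_{\e_k}$, and let $H_k=\Delta+V_k$ be the Dirichlet operator on $5O_1$. Put
\[
q_k(u)=\int\big(|\nabla u|^2-V_ku^2\big).
\]

{\em Step 1. An upper bound.} By \eqref{cosh} and the Banach--Steinhaus theorem, the restrictions of $\cosh\sqrt{H_k}$ to $L^2(3O_1)$ are almost surely bounded, uniformly in $k$. We have $\cosh\sqrt\lambda\ge1+\lambda/2$ for all real $\lambda$. Testing on the principal eigenfunction of the cube $3O_1$, extended by zero, we find a finite random variable $M\ge0$ such that
\begin{equation}
\label{upper}
\lambda_{3O_1}(V_k)\le M\quad\mbox{for all }k.
\end{equation}

{\em Step 2. A lower bound at every scale.} We claim that there are deterministic $A$, $k_0$ and $\delta>0$ such that
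\begin{equation}
\label{lower}
P\big(\lambda_{rO_1}(V_k)\ge-Ar^{-2}\big)\ge\delta\quad\mbox{for all $k\ge k_0$ and all dyadic $r\le1$.}
\end{equation}
Take $g=0$ and a non-zero $f\in L^2$ supported in $B(0,1/4)$. Since $v$ is continuous and $v(0)=f$, there is a random $t\in(0,1/4]$ with $\psi:=\int_0^tv(s)ds\ne0$. The functions
\[
\psi_k=\frac{\sinh(t\sqrt{H_k})}{\sqrt{H_k}}f
\]
are supported in $B(0,1/2)$ and converge to $\psi$ in $L^2$. By the spectral theorem, they belong to the form domain and $q_k(\psi_k)\le\|f\|^2$.

Choose $\theta\in C_c^\infty(O_1)$ with $\sum_{z\in\bZ^d}\theta(\cdot-z)^2=1$, and put $\theta_z=\theta(\cdot/r-z)$. Only the cubes $r(z+O_1)$ which meet $B(0,1/2)$ matter. There are at most $Cr^{-d}$ of them, and they lie in $3O_1$. By \eqref{upper}, the principal eigenvalues $\lambda_z$ of $\Delta+V_k$ on these cubes are at most $M$. The IMS localization formula \cite[Chapter 3]{CFKS} reads
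\[
\sum_zq_k(\theta_z\psi_k)=q_k(\psi_k)+\int\sum_z|\nabla\theta_z|^2\psi_k^2.
\]
Since $q_k(\theta_z\psi_k)\ge-\lambda_z\|\theta_z\psi_k\|^2$, it follows that
\[
\sum_z(M-\lambda_z)\|\theta_z\psi_k\|^2\le M'r^{-2},
\]
where $M'$ is random but does not depend on $k$ or $r$.

Call a cube good if $\lambda_z\ge-Ar^{-2}$. The sum of $\|\theta_z\psi_k\|^2$ over the other cubes is at most $M'/A$. So if $A$ and $k$ exceed random thresholds, the integral of $\psi_k^2$ over the union of the good cubes is at least $\|\psi\|^2/2$. The functions $\psi_k^2$ are uniformly integrable. Hence the volume of this union is bounded below, uniformly in $k$ and $r$.

We can therefore choose deterministic $A$, $k_0$ and $\delta'>0$ such that, with probability at least $1/2$, there are at least $\delta'r^{-d}$ good cubes for all $k\ge k_0$ and all dyadic $r\le1$. Taking expectations and using stationarity proves \eqref{lower}.

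{\em Step 3. Conclusion.} Let $c$ be the constant of Lemma \ref{raise}, and choose $K\ge1$ with $P(M\ge cK-A)<c\delta^2$. For $k\ge k_0$ and dyadic $r\le1$, consider $V=r^2W^{\e_k}(r\,\cdot)$. Then
\[
\lambda_{O_1}(V)-r^2c_{\e_k}=r^2\lambda_{rO_1}(V_k)\le M.
\]
By \eqref{lower}, the conclusion of Lemma \ref{raise} fails for $y=r^2c_{\e_k}-A$. So its hypothesis fails too. We put $R=1/r$, undo the scaling, and let $k\to\infty$. Fatou's lemma gives
\begin{equation}
\label{necessary}
\sum_{Q\in R\mathcal Q}\Big(\frac{\mu(Q)}{KR^2+\xi_Q^2}\Big)^2\le4K^2R^4\quad\mbox{for all dyadic }R\ge1.
\end{equation}

Keeping only the cubes which meet $B(0,R)$, we get $\mu(B(0,R))\le CR^4$. Summing over dyadic shells gives $b_\mu(B(0,2R))\le CR^2$, which bounds the contribution of these cubes to $\sum_Qb_\mu(Q)^2$. On every other cube, $\jb{\xi}^2$ is comparable to $KR^2+\xi_Q^2$, so \eqref{necessary} applies directly. Hence $\sum_{Q\in R\mathcal Q}b_\mu(Q)^2\le CR^4$. Since $\cE$ is increasing, $\cE(R)\le CR^4$ for all $R\ge1$. \qed

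\section{Examples and comparison with the Stratonovich solution}
\label{sec-ex}

\subsection{Noises satisfying Dalang's condition}

Under \eqref{D}, we have $W=D^*A$, where $A=DGW$ is a stationary Gaussian function with finite variance. Thus $\rho_\e*A\to A$ in probability in $L^q_{\rm loc}$, for every $q<\infty$. For $q>d\vee2$, the Sobolev inequality shows that $D^*A$ is an infinitesimally form-bounded perturbation of $\Delta$ on a cube, depending continuously on $A\in L^q$. So $\lambda_{O_1}(W^\e)$ converges in probability. The constants \eqref{counter} then converge, and may be replaced by $0$. Under the hypotheses of \cite{balan}, the resulting $v$ is the solution constructed there, since both are limits of the same approximations.

\subsection{Noises beyond Dalang's condition}

{\em Non-negative covariances.} If $\gamma$ is a non-negative tempered measure, then $|\mu*\cF\varphi|\le C\int|\varphi|\,d\gamma$ for Schwartz $\varphi$. So the $\mu$-masses of unit cubes are bounded, and \eqref{R} holds for $d\le3$. Every noise with such a covariance, which is the setting of \cite{balan,CH}, is therefore renormalizable with no integrability condition at all.

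\medskip

{\em Fractional noise.} Let $d\le3$ and $\mu(d\xi)=\prod_i|\xi_i|^{1-2H_i}d\xi$, with $H_i\in(0,1)$. Then $e_1(\mu)^2\asymp\sum_{k\in\bZ^d}\jb{k}^{-4}\prod_i\jb{k_i}^{2-4H_i}$. Equation \eqref{wave} is renormalizable if and only if
\[
\sum_{i=1}^d(3-4H_i)_+<4.
\]

{\em Riesz spectral measures.} Let $\mu(d\xi)=|\xi|^{\alpha-d}d\xi$ with $\alpha>0$. For $d\le4$, the equation is renormalizable if and only if $\alpha<2+d/2$. In particular, no choice of constants works for white noise in dimension $4$. For $d\ge5$, the equation is renormalizable if $\alpha<4$ and is not if $\alpha>4$. For power-law noises, existence of the operator in this range is essentially contained in \cite{MvZ,FMM}. For $d=1$, the threshold $\alpha<5/2$ agrees with the one found in \cite{WXZ} for the Skorohod solution.

\medskip

{\em Critical regularity.} Let $d=4$ and $\mu(d\xi)=(\log(e+|\xi|))^{-a}d\xi$ with $a>9/2$. Then $\cE(R)\le CR^4(\log R)^{1-2a}$, and Theorem \ref{main2}(b) applies. This noise does not have H\"older regularity above $-2$, so it lies outside the subcritical theory. The limit is obtained at fixed noise strength. By contrast, the critical results of \cite{GR,DS} concern white noise multiplied by a vanishing constant.

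\appendix

\section{Periodic extension}

Periodic extension by smooth truncation of the covariance is a known device; see \cite{BCM}. For a general $\mu$, we add a small independent noise to preserve positivity.

\begin{lemma}
\label{embed}
Assume \eqref{R} and let $O'$ be a ball. There is a centered stationary Gaussian distribution $Z$, independent of $W$, with the following property. For all large $L$, each of $Z$ and $W+L^{-1}Z$ agrees in law on $O'$ with an $L$-periodic stationary Gaussian distribution whose spectral measure $\widetilde\mu$ satisfies $e_R(\widetilde\mu)\le Ce_R(\mu)$. The constant does not depend on $L$ or $R\ge1$.
\end{lemma}

\begin{proof}
Write $\varphi(x)=\int e^{i\xi\cdot x}\varphi^\sharp(\xi)d\xi$, so that $\gamma\varphi$ has spectral density $\mu*\varphi^\sharp$. Fix an even function $\psi\in C_c^\infty(B(0,1/4))$ with $\psi(0)=1$ and $\psi^\sharp\ge0$. Define $q$ by $q^\sharp=\psi^\sharp*\jb{\cdot}^{-d-4}$. Then $q$ is supported in $B(0,1/4)$ and $q^\sharp\asymp\jb{\xi}^{-d-4}$. The product $\gamma q$ is well defined, since $q\in C^3$ and $\gamma\in H^{-2}_{\rm loc}$.

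Let $\theta\in C_c^\infty$ be even and equal to $1$ on $O'-O'$. Put
\[
\varphi_L=\psi(\cdot/L)+\theta\big(1-\psi(\cdot/L)\big)+AL^{-2}q.
\]
The middle term has fixed support, and it is $O(L^{-2})$ together with each of its derivatives. So for a large constant $A$, independent of $L$,
\[
0\le\varphi_L^\sharp(\xi)\le C\big(L^d\jb{L\xi}^{-d-4}+\jb{\xi}^{-d-4}\big).
\]
Let $Z$ have covariance $A\gamma q$. On $O'-O'$ we have $\varphi_L=1+AL^{-2}q$, so $\gamma\varphi_L$ agrees there with the covariance of $W+L^{-1}Z$.

Let $\varphi$ be $\varphi_L$ or $Aq$. For large $L$ it is supported in $B(0,L/4)$, and the $L$-periodization of $\gamma\varphi$ agrees with $\gamma\varphi$ on $O'-O'$. By Poisson summation, this periodization is the covariance with spectral measure
\[
\widetilde\mu=(2\pi/L)^d\sum_{\xi\in(2\pi/L)\bZ^d}(\mu*\varphi^\sharp)(\xi)\,\delta_\xi\ \ge0.
\]
For the unit cubes $Q_k=k+[0,1)^d$, the bound on $\varphi^\sharp$ gives $\widetilde\mu(Q_k)\le C\sum_l\jb{l}^{-d-4}\mu(Q_{k-l})$. Since $\jb{k-l}^2\le2\jb{k}^2\jb{l}^2$,
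\[
b_{\widetilde\mu}(Q_k)\le C\sum_{l\in\bZ^d}\jb{l}^{-d-2}b_\mu(Q_{k-l}).
\]
Translating the grid changes $e_R$ by a bounded factor. So Minkowski's inequality proves the claim for integer $R$, and hence for all $R\ge1$.
\end{proof}

\section{Gaussian inequalities}

Let $\zeta,\zeta'$ be independent standard Gaussian vectors in $\bR^J$. The constants below do not depend on $J$.

Let $\Phi$ be a bounded, locally Lipschitz and almost everywhere differentiable map from $\bR^J$ to a Banach space. The Maurey--Pisier inequality \cite[Theorem 2.2]{pisier} states that
\begin{equation}
\label{pisier}
\bE\|\Phi(\zeta)-\bE\Phi(\zeta)\|\le\frac\pi2\,\bE\|\Phi'(\zeta)\zeta'\|.
\end{equation}
It is proved by differentiating $\Phi(\zeta\cos t+\zeta'\sin t)$ on $[0,\pi/2]$.

The remaining facts can be found in \cite[Chapters 1 and 3]{LT}. If $\Phi$ is real valued and $\sigma$-Lipschitz, then
\begin{equation}
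\label{conc}
P\big(|\Phi(\zeta)-\bE\Phi(\zeta)|>t\big)\le2e^{-t^2/(2\sigma^2)}.
\end{equation}
A seminorm $Y$ on $\bR^J$ has Lipschitz constant at most $\sqrt{\pi/2}\,\bE Y(\zeta)$. So for seminorms $Y_1,\ldots,Y_m$,
\begin{equation}
\label{max}
\bE\max_{k\le m}Y_k(\zeta)\le C\sqrt{\log(2m)}\,\max_{k\le m}\bE Y_k(\zeta).
\end{equation}
Finally, the $L^1$ and $L^2$ norms are equivalent on Gaussian polynomials $Y$ of degree at most two. Since $\bE(Y-\bE Y)_+=\frac12\bE|Y-\bE Y|$, the Cauchy--Schwarz inequality gives a universal $c_0>0$ such that
\begin{equation}
\label{quad}
P(Y\ge\bE Y)\ge c_0.
\end{equation}

\begin{thebibliography}{99}

\bibitem{AC} Allez, R. and Chouk, K. (2015). The continuous Anderson hamiltonian in dimension two. arXiv:1511.02718.

\bibitem{BCM} Bachmayr, M., Cohen, A. and Migliorati, G. (2016). Representations of Gaussian random fields and approximation of elliptic PDEs with lognormal coefficients. arXiv:1603.05559.

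\bibitem{balan} Balan, R. M. (2022). Stratonovich solution for the wave equation. {\em J. Theoret. Probab.} {\bf 35}.

\bibitem{LChen} Chen, L. (2026). Stratonovich waves driven by space-time Gaussian noise. arXiv:2611.23014.

\bibitem{XChen} Chen, X. (2025). Time-dependency in hyperbolic Anderson model: Stratonovich regime. arXiv:2510.01412.

\bibitem{CDST} Chen, X., Deya, A., Song, J. and Tindel, S. (2022). Hyperbolic Anderson model 2: Strichartz estimates and Stratonovich setting. arXiv:2205.15773.

\bibitem{CH} Chen, X. and Hu, Y. (2024). Hyperbolic Anderson equations with general time-independent Gaussian noise: Stratonovich regime. arXiv:2403.08603.

\bibitem{CFKS} Cycon, H. L., Froese, R. G., Kirsch, W. and Simon, B. (1987). {\em Schr\"odinger Operators}. Springer.

\bibitem{DS} Deng, Y. and Shen, H. (2026). The four-dimensional Anderson model: a case study for critical SPDEs. arXiv:2607.10105.

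\bibitem{FMM} Ferdinand, L., Mackowiak, S. and Minguella, A. (2026). Stochastic PDE construction of some non-local or non-translation-invariant Anderson operators in the full subcritical regime. arXiv:2610.05391.

\bibitem{GR} Gabriel, S. and Rosati, T. (2026). Fluctuations in the weakly coupled 4D Anderson Hamiltonian. arXiv:2602.22509.

\bibitem{GH} Gerencs\'er, M. and Hsu, Y.-S. (2026). Variance renormalisation in regularity structures -- the case of $2d$ gPAM. arXiv:2602.17369.

\bibitem{GO} Gloria, A. and Otto, F. (2011). An optimal variance estimate in stochastic homogenization of discrete elliptic equations. {\em Ann. Probab.} {\bf 39}, 779--856.

\bibitem{GUZ} Gubinelli, M., Ugurcan, B. and Zachhuber, I. (2020). Semilinear evolution equations for the Anderson Hamiltonian in two and three dimensions. {\em Stoch. PDEs: Anal. Comp.} {\bf 8}, 82--149.

\bibitem{hairer} Hairer, M. (2024). Renormalisation in the presence of variance blowup. arXiv:2401.10868.

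\bibitem{HL} Hairer, M. and Labb\'e, C. (2015). A simple construction of the continuum parabolic Anderson model on $\mathbf R^2$. arXiv:1501.00692.

\bibitem{HS} Hairer, M. and Steele, R. (2023). The BPHZ theorem for regularity structures via the spectral gap inequality. arXiv:2301.10081.

\bibitem{labbe} Labb\'e, C. (2019). The continuous Anderson hamiltonian in $d\le3$. {\em J. Funct. Anal.} {\bf 277}, 3187--3235.

\bibitem{LT} Ledoux, M. and Talagrand, M. (1991). {\em Probability in Banach Spaces}. Springer.

\bibitem{LOTT} Linares, P., Otto, F., Tempelmayr, M. and Tsatsoulis, P. (2024). A diagram-free approach to the stochastic estimates in regularity structures. {\em Invent. Math.} {\bf 237}, 1469--1565.

\bibitem{LP} Lust-Piquard, F. (1986). In\'egalit\'es de Khintchine dans $C_p$ $(1<p<\infty)$. {\em C. R. Acad. Sci. Paris} {\bf 303}, 289--292.

\bibitem{MvZ} Matsuda, T. and van Zuijlen, W. (2022). Anderson Hamiltonians with singular potentials. arXiv:2211.01199.

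\bibitem{pisier} Pisier, G. (1986). Probabilistic methods in the geometry of Banach spaces. {\em Lect. Notes Math.} {\bf 1206}, Springer, 167--241.

\bibitem{WXZ} Wang, X., Xia, P. and Zheng, G. (2026). Hyperbolic Anderson model with time-independent rough noise: solvability and exact asymptotics. arXiv:2611.37469.

\bibitem{Z} Zachhuber, I. (2021). Finite speed of propagation for the 2- and 3-dimensional multiplicative stochastic wave equation. arXiv:2110.08086.

\end{thebibliography}
\end{document}
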